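\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\kk}{\Bbbk}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathscr F}
\newcommand{\KK}{\mathbf K}
\newcommand{\VV}{\mathbf V}
\newcommand{\EE}{\mathbf E}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\La}{\Lambda}
\newcommand{\uL}{{\underline\Lambda}}
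\newcommand{\ga}{\gamma}
\newcommand{\ep}{\epsilon}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\bigoplus}
\newcommand{\Pol}{\mathrm{Pol}}
\DeclareMathOperator{\Dim}{\mathbf{Dim}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HOM}{HOM}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\hgt}{ht}

\title[Borcherds-Bozec algebras and quiver Schur algebras]{Quantum Borcherds-Bozec algebras and cyclotomic quiver Schur algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Categorification, quiver Schur algebra, quiver with loops, canonical basis}
\subjclass[2020]{17B37, 17B67, 16G20}

\begin{document}

\begin{abstract}
For every symmetrizable Borcherds-Cartan matrix, and in every characteristic, we categorify the negative part of the full quantum Borcherds-Bozec algebra, its irreducible modules $V(\La)$ with $\La\in P^+$, and all their tensor products, together with their integral forms. The categories are given by quiver Schur algebras and their cyclotomic quotients. For a quiver with arbitrary loops, the self-dual indecomposable projective modules over $\C$ give the canonical bases. The commutation relations lift to isomorphisms of functors. At an imaginary vertex their multiplicity spaces are, in characteristic zero, the cohomology rings of noncommutative Hilbert schemes.
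\end{abstract}

\maketitle

\section*{Introduction}

The {\it KLR algebras} of Khovanov-Lauda \cite{KL} and Rouquier \cite{Ro} lift much of the structure of a quantum Kac-Moody algebra to module categories. Their projective modules give the negative part and, in symmetric type, its canonical basis \cite{Ro2,VV}. Their cyclotomic quotients give the integrable highest weight modules \cite{KK,We}, and Webster's algebras with red strands give the tensor products \cite{We,We2}.

For a quiver with loops, the Grothendieck group of all Lusztig sheaves was determined by Bozec \cite{Bo}. It is one half of the {\it quantum Borcherds-Bozec algebra} $U$, which has generators $F_{in}$, $n\geq1$, at every imaginary vertex $i$. Cyclotomic categorification for the generalized Kac-Moody subalgebra, where only $n=1$ occurs, is due to Kang, Kashiwara and Oh \cite{KKO}.

The work closest to ours is by Kang, Kim and Tong. In \cite{KKT2} they treat, for symmetric matrices and over $\C$, the subalgebra of $U$ that comes from complete flags. They categorify its negative part, its canonical basis and its highest weight modules. This subalgebra omits all $F_{in}$ with $n\geq2$ and $a_{ii}<0$. In \cite{KKT1} they categorify the whole of $U^-$ by treating primitive generators as new simple roots. There the comparison with the canonical basis is left as a conjecture, and highest weight modules are obtained for the Jordan quiver only. In a related direction, Song and Wang \cite{SoW} recently realized highest weight modules for the Hall algebra of a cyclic quiver by cyclotomic webs.

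Our aim is to prove the main theorems of \cite{KKT2} for the whole algebra $U$, and to extend them to tensor products. We represent $F_{in}$ by a strand of thickness $n$ that can split and merge. This leads to the {\it quiver Schur algebras} $S(\nu)$, introduced for cyclic quivers by Stroppel and Webster \cite{StW} and studied for all quivers by Prze\'zdziecki \cite{Pr}.

We first construct these algebras for any symmetrizable Borcherds-Cartan matrix, over an algebraically closed field of any characteristic. With $\A=\Z[q,q^{-1}]$, we obtain a bialgebra isomorphism
$$\Gamma:{}_\A U^-\xrightarrow{\ \sim\ }\op_\nu K_0(S(\nu))$$
(Theorem \ref{half}). For a quiver and the field $\C$, it carries Bozec's canonical basis to the self-dual indecomposable projective modules (Theorem \ref{geom}). This last step follows the method of \cite{VV}.

Our main results concern the cyclotomic quotients $T(\nu,\uL)$, where $\uL=(\La_1,\dots,\La_r)$ is any sequence of dominant weights. We show that they carry exact functors $\E_{in},\F_{in}$ that preserve projective modules, and that
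$$\op_\nu K_0(T(\nu,\uL))\cong{}_\A V(\La_1)\ot_\A\cdots\ot_\A{}_\A V(\La_r)$$
compatibly with the action of $U$ (Theorems \ref{exact} and \ref{main}). For quivers we deduce the existence and positivity of canonical bases of these tensor products (Theorem \ref{canonical}). Only the statements on canonical bases are restricted to quivers and to $\C$. They can fail in positive characteristic already in type $A$ \cite{Wi}.

Finally, we lift the commutation relations to functors (Theorem \ref{comm}). At an imaginary vertex we obtain, up to explicit degree shifts,
$$\E_{im}\F_{in}\simeq\op_k\F_{i,n-k}\E_{i,m-k}\ot H_i(k,w).$$
By a theorem of Franzen \cite{Fr,Fr2}, in characteristic zero $H_i(k,w)$ is the cohomology of a noncommutative Hilbert scheme. The case $a_{ii}=0$ has the same form as the decomposition in \cite{KKT2}. The analogue for $\mathfrak{sl}_2$ involves Grassmannians \cite{KLMS}.

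The main tool is a functorial complex $Y$, built from iterated cones of adjunction maps. It takes the place of the two-term resolution of Kang and Kashiwara \cite{KK}, and its Euler characteristic resembles Reineke's solution of the Harder-Narasimhan recursion \cite{Re}. We show that $Y$ is a resolution by the depth argument of Peskine and Szpiro \cite{PS}. Our algebras are defined as algebras of matrices, and we do not give a complete list of relations for them.

\section{\textbf{Quantum Borcherds-Bozec algebras}}

\subsection{The algebra $U^-$}\

Let $I$ be a finite set. Let $A=(a_{ij})_{i,j\in I}$ be an integer matrix with $a_{ii}\in\{2,0,-2,\dots\}$ and $a_{ij}\leq0$ for $i\neq j$. We assume that $i\cdot j:=d_ia_{ij}$ is symmetric for some positive integers $d_i$. Write $I^+,I^0,I^-$ for the sets of $i$ with $a_{ii}=2$, $a_{ii}=0$, $a_{ii}<0$. Put $I^{\leq0}=I^0\sqcup I^-$ and $I^\infty=(I^+\times\{1\})\sqcup(I^{\leq0}\times\Z_{>0})$. We set
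$$g_i=1-\frac{a_{ii}}2,\qquad q_i=q^{d_i},\qquad q_{(i)}=q^{i\cdot i/2},\qquad\ep_{in}=\prod_{k=1}^n\frac1{1-q_i^{2k}},$$
and denote by $[n]_i!$ the symmetric quantum factorial in $q_i$.

\begin{definition}
The $\Q(q)$-algebra $U^-$ has generators $F_{in}$, $(i,n)\in I^\infty$, of degree $|F_{in}|=ni$. We put $F_{i0}=1$, and $F_{in}=F_{i1}^n/[n]_i!$ for $i\in I^+$. The relations are
\begin{align}
&\sum_{r+s=1-na_{ij}}(-1)^rF_{ir}F_{jn}F_{is}=0&&(i\in I^+,\ (j,n)\in I^\infty,\ j\neq i),\label{serre}\\
&F_{im}F_{jn}=F_{jn}F_{im}&&(a_{ij}=0).\label{commute}
\end{align}
The $\A$-subalgebra generated by all $F_{in}$ $(i\in I,\ n\geq1)$ is denoted by ${}_\A U^-$.
\end{definition}

We multiply in $U^-\ot U^-$ by the rule
\begin{equation}\label{twist}
(x_1\ot x_2)(y_1\ot y_2)=q^{-|x_2|\cdot|y_1|}x_1y_1\ot x_2y_2.
\end{equation}
We use the following theorem of Gabber-Kac type, which is \cite[Proposition 14]{Bo}. For symmetrizable matrices see \cite[Section 1]{FKKT}, and for the present conventions see \cite[Section 1.2]{KKT1}.

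\begin{theorem}\label{GK}
There is an algebra homomorphism $\rho:U^-\to U^-\ot U^-$ with
$$\rho(F_{in})=\sum_{r+s=n}q_{(i)}^{-rs}F_{ir}\ot F_{is}.$$
There is a unique symmetric bilinear form on $U^-$ for which distinct degrees are orthogonal, $\{1,1\}=1$, $\{F_{in},F_{in}\}=\ep_{in}$ and $\{x,yz\}=\{\rho(x),y\ot z\}$. This form is nondegenerate.
\end{theorem}

\subsection{Geometric setting}\label{setting}\

Suppose that all $d_i=1$. Choose a quiver with $g_i$ loops at $i$ and $h_{ij}$ arrows $i\to j$, where $h_{ij}+h_{ji}=-a_{ij}$ for $i\neq j$. Let $\EE_\nu$ be its representation space in dimension $\nu\in\N[I]$, with the action of $G_\nu=\prod_iGL_{\nu_i}(\C)$.

For $\bc=(i_1,n_1)\cdots(i_l,n_l)$ with $\sum n_ki_k=\nu$, let $\FF_\bc$ be the variety of $I$-graded flags $V_\bullet$ with $\underline{\dim}\,V_k/V_{k-1}=n_ki_k$. Put
$$\widetilde\FF_\bc=\{(x,V_\bullet)\in\EE_\nu\times\FF_\bc\mid x(V_k)\subset V_{k-1}\text{ for all }k\},$$
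and let $\LL_\bc$ be the direct image on $\EE_\nu$ of $\C_{\widetilde\FF_\bc}[\dim\widetilde\FF_\bc]$. Let $\mathbf P_\nu$ be the set of simple perverse sheaves occurring in the $\LL_\bc$ up to shift.

By \cite{Bo}, the rule $[\LL_\bc]\mapsto F_{i_1n_1}\cdots F_{i_ln_l}$ identifies the free $\A$-module on $\mathbf P_\nu$ with ${}_\A U^-_\nu$. The image of $\bigsqcup_\nu\mathbf P_\nu$ is the {\it canonical basis}. (In \cite{Bo} the condition is $x(V_k)\subset V_k$. The two versions correspond under Fourier transform.)

\section{\textbf{Categorification of $U^-$}}

Fix an algebraically closed field $\kk$. Modules are graded unless we say otherwise. We write $(qM)_n=M_{n-1}$ and $\Dim M=\sum_n(\dim M_n)q^n$.

Fix also a weight lattice with linearly independent simple roots $\alpha_i$ and simple coroots $h_i$, so that $\alpha_j(h_i)=a_{ij}$, and assume that it contains fundamental weights. Let $P^+$ be the set of dominant weights.

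\subsection{Words and fillings}\

A {\it black letter} is a pair $(i,n)\in I\times\Z_{>0}$; it has {\it colour} $i$. We often write $i$ for $(i,1)$, and we omit letters $(i,0)$. Following \cite{We}, we call an element of $P^+$ a {\it red letter}.

The {\it type} of a word is $\ga=(\nu,\uL)$. Here $\nu$ is the sum of $ni$ over its black letters and $\uL$ is the sequence of its red letters. We put $\hgt\ga=\sum\nu_i$. If $\uL$ is empty, we call the type {\it black} and write $\ga=\nu$. We write $\alpha+\beta$ for the type of a concatenation, with the red letters of $\alpha$ first. The pairing extends to types by $i\cdot\La=-d_i\La(h_i)$ and $\La\cdot\La'=0$.

For each type fix a set of {\it labels}, with $\nu_i$ labels of colour $i$ and one red label for each term of $\uL$. A label $a$ of colour $i$ carries a variable $x_a$ of degree $2d_i$. The group $W=\prod_i\mathfrak S_{\nu_i}$ acts on $\Pol=\kk[x_a]$, and we put $Z(\ga)=\Pol^W$.

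A {\it filling} of a word $c_1\cdots c_l$ is an ordered partition $C=(C_1,\dots,C_l)$ of the labels into {\it blocks}. The block $C_k$ consists of $n$ labels of colour $i$ if $c_k=(i,n)$, and of the corresponding red label if $c_k$ is red. The fillings of a word form one $W$-orbit.

For two fillings $C,D$ of the same type, the nonempty sets $D_s\cap C_r$ are the {\it cells} of $(D,C)$, and $W_{D,C}$ is the stabilizer of the pair. Define
$$N(C)=\bigcup_{r<s}C_r\times C_s,\qquad\inv(D,C)=N(C)\setminus N(D),\qquad\ell(D,C)=\#\inv(D,C).$$
We call $\ell(D,C)$ the {\it length}. For any third filling $M$ we have
\begin{equation}\label{triangle}
\inv(D,C)\subset\inv(D,M)\cup\inv(M,C).
\end{equation}

\subsection{The quiver Schur algebra $S(\ga)$}\

For $i\neq j$ choose $\zeta_{ij}\in\kk[u,v]$, homogeneous for $\deg u=2d_i$ and $\deg v=2d_j$, such that
\begin{equation}\label{Q}
\zeta_{ij}(u,0)\,\zeta_{ji}(0,u)\in\kk^\times u^{-a_{ij}}.
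\end{equation}
For instance, order $I$, take $\zeta_{ij}=u^{-a_{ij}}+v^{-a_{ji}}$ if $i<j$ and $a_{ij}\neq0$, and take $\zeta_{ij}=1$ otherwise. For distinct labels $a,b$ put
$$\zeta_{ab}=\begin{cases}(x_a-x_b)^{g_i}/(x_b-x_a)&\text{if $a,b$ both have colour }i,\\ \zeta_{ij}(x_a,x_b)&\text{if $a,b$ have colours }i\neq j,\\ x_a^{\La(h_i)}&\text{if $a$ has colour $i$ and $b$ is red of weight }\La,\\ 1&\text{if $a$ is red.}\end{cases}$$
Let $\zeta(D,C)$, $\Pi_C$ and $\langle X,X'\rangle$ be the products of $\zeta_{ab}$ over $\inv(D,C)$, over $N(C)$ and over $X\times X'$, respectively.

Consider the algebra of matrices $\kappa=(\kappa(D,C))$, indexed by the fillings of type $\ga$, with entries in the fraction field of $\Pol$ and with $\kappa(wD,wC)=w\kappa(D,C)$ for $w\in W$. For $f\in\Pol^{W_{D,C}}$, the {\it pure matrix} $[D,C;f]$ is supported on the orbit of $(D,C)$ and has entry $f\,\zeta(D,C)$ at $(D,C)$.

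\begin{definition}
The algebra $S(\ga)$ is the subalgebra generated by the {\it dots} $[C,C;f]$ and by the matrices $[D,C;1]$ for which $D$ is obtained from $C$ by one of the following moves:
\begin{itemize}
\item[(1)] a {\it split} of one block into two adjacent blocks;
\item[(2)] a {\it merge} of two adjacent black blocks of the same colour;
\item[(3)] a {\it swap} of two adjacent blocks, which are black of different colours, or one black and one red.
\end{itemize}
\end{definition}

If $C$ fills $\bc$, we put $1_\bc=[C,C;1]$ and $P_\bc=S(\ga)1_\bc$. We grade $S(\ga)$ by giving a homogeneous entry at $(D,C)$ the degree $\deg\kappa(D,C)+\frac12\deg(\Pi_D/\Pi_C)$. Thus
\begin{equation}\label{degree}
\deg[D,C;f]=\deg f+\frac12\sum_{(a,b)\in N(C)\triangle N(D)}\deg\zeta_{ab}.
\end{equation}
A swap of letters $c,c'$ has degree $-c\cdot c'$. A split or merge of $(i,m)(i,n)$ has degree $-mn\,i\cdot i/2$.

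The formula $\psi(\kappa)(C,D)=\kappa(D,C)\Pi_D/\Pi_C$ sends $[D,C;f]$ to $[C,D;f]$. It therefore defines a graded anti-involution of $S(\ga)$. Concatenation of fillings gives a nonunital graded embedding $S(\alpha)\ot S(\beta)\to S(\alpha+\beta)$, and we denote the image of the unit by $1_{\alpha,\beta}$.

Let $\mathsf m$ merge two blocks $C_r,C_{r+1}$ of colour $i$, and let $\mathsf s=\psi(\mathsf m)$. There are dots $f_k,f_k'$ such that
\begin{equation}\label{sm}
\sum_kf_k\,\mathsf s\,\mathsf m\,f_k'=\Big[C,C;\prod_{a\in C_r,\,b\in C_{r+1}}(x_a-x_b)^{g_i}\Big].
\end{equation}
Indeed, choose them so that the entry $(\mathsf{sm})(D,C)=\langle C_r,C_{r+1}\rangle$ gets multiplied by $\prod_{a\in D_r,\,b\in C_{r+1}}(x_b-x_a)$. On the support of $\mathsf{sm}$, this factor vanishes unless $D=C$.

\subsection{A basis of $S(\ga)$}\

A {\it lift} of $[D,C;f]$ is an element of $S(\ga)$, between the same two words, that differs from $[D,C;f]$ only at pairs of length less than $\ell(D,C)$. We say that $M$ lies {\it between} $C$ and $D$ if
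$$N(C)\cap N(D)\subset N(M)\subset N(C)\cup N(D)$$
and every block of $M$ is contained in a block of $C$ or in a block of $D$.

\begin{lemma}\label{lift}\
\begin{itemize}
\item[(1)] If $M$ lies between $C$ and $D$, then the product of a lift of $[D,M;f]$ and a lift of $[M,C;f']$ is a lift of $[D,C;ff']$.
\item[(2)] Every homogeneous pure matrix has a homogeneous lift.
\end{itemize}
\end{lemma}

\begin{proof}
(1) By \eqref{triangle} length is subadditive, and here $\inv(D,C)=\inv(D,M)\sqcup\inv(M,C)$. So it suffices to multiply the two pure matrices. The condition on blocks shows that the stabilizer of $M$ is $W_{D,M}W_{M,C}$. Hence the triples that contribute to the product form the orbit of $(D,M,C)$. Each cell of $(D,C)$ lies in a block of $M$, so $W_{D,C}$ fixes $M$. Thus the entry at $(D,C)$ consists of the single term $ff'\zeta(D,C)$.

(2) First let $C=(C_1,C_2)$ fill $(i,m)(i,n)$. A merge followed by a split to $(i,n)(i,m)$ has entry $\langle C_1,C_2\rangle$ at every $(D,C)$. Here $\ell(D,C)=mn-(\#C_1\cap D_1)^2$, so this composite lifts the pure matrix that exchanges the two blocks.

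In general, let $C'$ list the cells of $(D,C)$, ordered first by $C$ and then by $D$. Let $D'$ list them first by $D$ and then by $C$. Then $C'$ lies between $C$ and $D$, and $D'$ lies between $C'$ and $D$. The matrices $[C',C;f]$ and $[D,D';1]$ are products of dots, splits and merges. If $C'\neq D'$, then two adjacent blocks of $C'$, not both red, occur in the opposite order in $D'$. Exchanging them gives a filling between $C'$ and $D'$. Now use (1) and induction.
\end{proof}

For quivers, bases of the following kind were obtained geometrically in \cite{StW,Pr}. We argue with poles instead, in the spirit of \cite{GKV}.

\begin{proposition}\label{basis}
Choose a pair $(D,C)$ in each $W$-orbit, a basis of $\Pol^{W_{D,C}}$, and a lift of $[D,C;f]$ for each basis element $f$. These lifts form a basis of $S(\ga)$. In particular, $S(\ga)$ is free of finite rank over the central subalgebra $Z(\ga)$.
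\end{proposition}

\begin{proof}
Independence follows by looking at pairs of maximal length. Spanning is equivalent to the following statement.
\begin{itemize}
\item[$(*)$] If $(D,C)$ has maximal length in the support of $\kappa\in1_\bd S(\ga)1_\bc$, then $\kappa(D,C)\in\zeta(D,C)\Pol$.
\end{itemize}
Replace each numerator $(x_a-x_b)^{g_i}$ by $(x_a-x_b)^{g_i}+t$, and replace $\Pol$ by $\Pol[t]$. Lemma \ref{lift} still holds if we ignore the grading. Setting $t=0$ maps the deformed algebra onto $S(\ga)$ and sends lifts to lifts. So it suffices to prove $(*)$ for the deformed algebra.

Let $\delta$ be the product of the differences $x_a-x_b$ of distinct variables of equal colour. The numerators of the $\zeta_{ab}$ are now prime to $\delta$. Every element $\kappa$ has two properties.
\begin{itemize}
\item[(a)] Each $\kappa(D,C)$ is divisible in $\Pol[t][\delta^{-1}]$ by the numerator of $\zeta(D,C)$.
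\item[(b)] $\kappa$ preserves the space of polynomial vectors $(f_C)_C$ with $f_{wC}=wf_C$.
\end{itemize}
Both are stable under products, (a) by \eqref{triangle}, and both hold for the generators. For a merge, (b) holds because the simple poles along $x_a=x_b$ of the terms indexed by $C$ and $(ab)C$ cancel. By (a), it remains to show that $\kappa(D,C)$ has at most a simple pole along $x_a=x_b$, and no pole unless $(a,b)$ or $(b,a)$ lies in $\inv(D,C)$.

Fix $a,b$. For each $C'\neq C$ with $\kappa(D,C')\neq0$, choose $r$ with $C'_r\neq C_r$. Unless $C'=(ab)C$, we can also require that $C_r\triangle C_r'\neq\{a,b\}$. Put
$$\varphi_{C'}(C'')=\sum_{u\in C''_r}x_u-\sum_{u\in C'_r}x_u.$$
The vector $\prod_{C'}\varphi_{C'}$ is a $\Pol$-linear combination of equivariant vectors, and it vanishes at each $C'$. So (b) gives $\kappa(D,C)\prod_{C'}\varphi_{C'}(C)\in\Pol[t]$. Hence the pole is at most simple, and it can occur only if $(ab)C\neq C$ and $\kappa(D,(ab)C)\neq0$.

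In that case we may assume $(a,b)\in N(C)$. Suppose that also $(a,b)\in N(D)$. Exchanging $a$ and $b$ in $C$ removes $(a,b)$ from $N(C)\cap N(D)$. For a third label $u$, it lowers the number of the pairs $(u,a),(u,b)$ in this set by
$$\big(\mathbf 1_{N(C)}(u,b)-\mathbf 1_{N(C)}(u,a)\big)\big(\mathbf 1_{N(D)}(u,b)-\mathbf 1_{N(D)}(u,a)\big)\geq0,$$
and the same holds for the pairs $(a,u),(b,u)$. Thus $\ell(D,(ab)C)>\ell(D,C)$, contrary to maximality. This proves $(*)$.

The last assertion follows because each $\Pol^{W_{D,C}}$ is free of finite rank over $\Pol^W$.
\end{proof}

\subsection{Grothendieck groups}\

A {\it division} of a word $\bd=c_1\cdots c_l$ writes each black letter $c_r=(i,n)$ as a sum of $c_r'=(i,n')$ and $c_r''=(i,n'')$, with $n',n''\geq0$. It also assigns an initial segment of the red letters to $\bd'=c_1'\cdots c_l'$ and the other red letters to $\bd''=c_1''\cdots c_l''$.

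If $D$ fills $\bd$, a corresponding division of its blocks gives a filling $D'D''$ of $\bd'\bd''$. Fix a homogeneous lift $\xi$ of $[D,D'D'';1]$ for each division. By \eqref{degree},
\begin{equation}\label{shift}
\deg\xi=-\sum_{r<s}c_r''\cdot c_s'-\frac12\sum_rc_r'\cdot c_r''.
\end{equation}

\begin{lemma}\label{shuffle}
Multiplication by the elements $\xi$ gives an isomorphism of right $S(\alpha)\ot S(\beta)$-modules
$$\op q^{\deg\xi}\,1_{\bd'}S(\alpha)\ot1_{\bd''}S(\beta)\xrightarrow{\ \sim\ }1_\bd S(\alpha+\beta)1_{\alpha,\beta}.$$
The sum runs over the divisions of $\bd$ into words of types $\alpha$ and $\beta$.
\end{lemma}

\begin{proof}
Given a pair $(D,C'C'')$, let $D'$ and $D''$ be the traces of $D$ on the labels of $C'$ and $C''$. An orbit of such pairs amounts to a division, an orbit of pairs $(D',C')$ and an orbit of pairs $(D'',C'')$. The filling $D'D''$ lies between $C'C''$ and $D$. By Lemma \ref{lift} and Proposition \ref{basis}, the map sends a basis to a basis.
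\end{proof}

Put $\Res_{\alpha,\beta}M=1_{\alpha,\beta}M$. Let $\Ind_{\alpha,\beta}$ be its left adjoint, and write $M\circ M'=\Ind(M\ot M')$. By Lemma \ref{shuffle} and its image under $\psi$, both functors are exact. Both preserve finitely generated modules and projective modules.

Let $K_0$ denote the Grothendieck group of finitely generated graded projective modules, and set
$$\KK^\uL=\op_\nu K_0(S(\nu,\uL)),\qquad\KK=\op_\nu K_0(S(\nu)).$$
On $\op_\uL\KK^\uL$, induction defines a product and restriction defines a coproduct $\rho$, with components $\rho_{\alpha,\beta}$. We have $[P_\bc][P_\bd]=[P_{\bc\bd}]$.

Use the multiplication \eqref{twist}, with the convention that the product is zero when $x_2$ and $y_1$ both contain red letters. Then Lemma \ref{shuffle} and \eqref{shift} show that $\rho$ is multiplicative on the classes $[P_\bc]$, and that
$$\rho[P_{(i,n)}]=\sum_{r+s=n}q_{(i)}^{-rs}[P_{(i,r)}]\ot[P_{(i,s)}],\qquad\rho[P_\La]=[P_\La]\ot1+1\ot[P_\La].$$
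As in \cite{KL}, put $([P],[P'])=\Dim P^\psi\ot_{S(\ga)}P'$. This symmetric form takes values in $\Q(q)$ and satisfies
\begin{equation}\label{form}
(x,yz)=(\rho(x),y\ot z),\qquad([P_{(i,n)}],[P_{(i,n)}])=\Dim Z(ni)=\ep_{in}.
\end{equation}

\subsection{The algebras $S(ni)$}\

\begin{lemma}\label{one}
The classes $[P_\bc]$ span $K_0(S(ni))$ over $\A$. If $i\in I^+$, then $[P_{(i,n)}]$ is a basis and $[P_i]^n=[n]_i![P_{(i,n)}]$. If $i\in I^{\leq0}$, then every pure matrix belongs to $S(ni)$.
\end{lemma}

\begin{proof}
Let $i\in I^+$. By \eqref{sm}, the idempotent $1_{(i,n)}$ generates the unit ideal. So $S(ni)$ is Morita equivalent to $Z(ni)$, and $[P_{(i,n)}]$ is a basis. The coefficient of $[P_i]^n$ is read off from
$$\Dim1_{(i,n)}P_{i\cdots i}=q_i^{-n(n-1)/2}(1-q_i^2)^{-n}=[n]_i!\,\ep_{in}.$$

Let $i\in I^{\leq0}$. The $\zeta_{ab}$ are polynomials, so by \eqref{triangle} the pure matrices span an algebra containing $S(ni)$. By Lemma \ref{lift}(2) and induction on length, the two algebras are equal. By \eqref{degree} the grading is nonnegative, so $K_0$ is determined by the degree zero part.

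If $i\in I^-$, this part is $\op_\bc\kk1_\bc$, and the $P_\bc$ are the indecomposable projective modules. If $i\in I^0$, it is the endomorphism algebra of the sum of the permutation modules $M^\bc$ of $\kk\mathfrak S_n$. By \cite{Ja}, their indecomposable summands are the Young modules $Y^\lambda$, $\lambda\vdash n$. Moreover, $M^\lambda$ is the sum of one copy of $Y^\lambda$ and of modules $Y^\mu$ with $\mu\rhd\lambda$. This unitriangularity proves the claim.
\end{proof}

\subsection{The complex $Y$}\label{complex}\

Fix $J\subset I$ and a type $\ga$ of height $h$. For $a\geq1$ put
$$e_a=\sum_\beta1_{\ga-\beta,\beta},\qquad\Theta_a=\op_\beta\Ind_{\ga-\beta,\beta}\Res_{\ga-\beta,\beta},$$
where $\beta$ runs over the elements of $\N[J]$ of height $a$. Thus $e_a$ is the sum of the $1_\bd$ such that $\bd$ has a {\it $J$-tail} of height $a$, that is, a final segment of black letters with colours in $J$ and total height $a$.

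\begin{lemma}\label{counit}
If $e_bM=0$ for all $b>a$, then the counit $\Theta_aM\to M$ induces an isomorphism $e_b\Theta_aM\to e_bM$ for all $b\geq a$.
\end{lemma}

\begin{proof}
Let $\bd$ have a $J$-tail of height $b\geq a$. By Lemma \ref{shuffle}, $1_\bd\Theta_aM$ is a direct sum of shifts of the spaces $1_{\bd'\bd''}M$. The sum runs over the divisions in which $\bd''$ is black, of height $a$, with colours in $J$. If a nonzero part of the tail goes to $\bd'$, then $\bd'\bd''$ has a $J$-tail of height greater than $a$, and the summand vanishes. Otherwise $b=a$ and $\bd''$ is the tail. On this summand the counit is the identity.
\end{proof}

For a module $M$, let $Y^{h+1}=M$, placed in homological degree $0$, and define
$$Y^a=\operatorname{Cone}(\Theta_aY^{a+1}\to Y^{a+1})\quad(a=h,\dots,1),\qquad Y(M)=Y^1.$$
Then $Y$ is an exact functor from modules to complexes, with terms
\begin{equation}\label{terms}
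Y_k(M)=\op_{a_1<\dots<a_k}\Theta_{a_1}\cdots\Theta_{a_k}M.
\end{equation}
The exact functor $\Theta_a$ commutes with homology. By Lemma \ref{counit} and descending induction, $e_bY^a$ is exact for all $b\geq a$. Therefore
\begin{equation}\label{acyclic}
e_bY(M)\text{ is exact for every }b\geq1.
\end{equation}

Define $\pr_J[P]=\sum_k(-1)^k[Y_k(P)]$ on $K_0(S(\ga))$. We call a module {\it $J$-induced} if it is a direct summand of a finite sum of shifts of the modules $S(\ga)e_b$, $b\geq1$.

\begin{lemma}\label{proj}\
\begin{itemize}
\item[(1)] $x-\pr_Jx$ lies in $\sum_{0\neq\beta\in\N[J]}K_0(S(\ga-\beta))\cdot K_0(S(\beta))$.
\item[(2)] If $P$ is $J$-induced, then $\pr_J[P]=0$.
\item[(3)] $\pr_J$ is a projection onto $\{x\mid\rho_{\ga-\beta,\beta}(x)=0\text{ for all }0\neq\beta\in\N[J]\}$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (1) follows from \eqref{terms}. In (2), all terms of $Y=Y(P)$ are $J$-induced. By \eqref{acyclic} the complex $\HOM(Y,Y)$ is exact, so $Y$ is contractible. For (3), $\Res_{\ga-\beta,\beta}Y(P)$ is a bounded exact complex of projective modules, so $\pr_J$ takes values in the stated set. By \eqref{terms} it fixes every element of that set.
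\end{proof}

\subsection{Quantum Serre relations}\

\begin{proposition}\label{relations}
The classes $[P_{(i,n)}]$ satisfy \eqref{serre} and \eqref{commute}. Moreover, for $\La\in P^+$,
\begin{align*}
&\sum_{r+s=\La(h_i)+1}(-1)^r[P_{(i,r)\La(i,s)}]=0&&(i\in I^+),\\
&[P_{(i,n)\La}]=[P_{\La(i,n)}]&&(\La(h_i)=0).
\end{align*}
\end{proposition}

\begin{proof}
In each commutation relation, the pure matrix exchanging the two letters is invertible of degree zero. It belongs to the algebra by definition or by Lemma \ref{one}.

For the Serre relations, let $c=(j,n)$ and $m=1-na_{ij}$, or let $c=\La$ and $m=1+\La(h_i)$. Put $p_{r,s}=[P_{(i,r)c(i,s)}]$ and $\sigma=\sum_{r+s=m}(-1)^rp_{r,s}$. For $r+s=m$ we have
$$\rho_{\ga-i,i}(p_{r,s})=(q_i^{-s}p_{r-1,s}+q_i^{1-s}p_{r,s-1})\ot[P_i],$$
so $\rho_{\ga-i,i}(\sigma)=0$. The map $\rho_{(a-1)i,i}$ is injective by Lemma \ref{one}. Hence coassociativity gives $\rho_{\ga-ai,ai}(\sigma)=0$ for all $a\geq1$, and $\pr_{\{i\}}\sigma=\sigma$.

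By Lemma \ref{proj}(2), it now suffices to show that each $P_{(i,r)c(i,s)}$ is $\{i\}$-induced. This is clear for $s>0$. For $s=0$, let $(B,B')$ fill $(i,m)c$. Split one label off the right of $B$, swap it past $B'$ and back, and merge. This endomorphism factors through $(i,m-1)\,c\,i$, and it is the dot
$$\sum_{b\in B}\frac{\chi(x_b)}{\prod_{a\in B\setminus b}(x_b-x_a)},\qquad\chi(x_b)=\langle b,B'\rangle\langle B',b\rangle.$$
By \eqref{Q}, $\chi$ has degree $m-1$ in $x_b$ and leading coefficient in $\kk^\times$. By Lagrange interpolation, the sum equals that coefficient.
\end{proof}

\subsection{Bijectivity of $\Gamma$}\

\begin{proposition}\label{span}
For every type $\ga$, the classes $[P_\bc]$ span $K_0(S(\ga))$ over $\A$.
\end{proposition}

\begin{proof}
We use induction on the number of labels. Let $P$ be an indecomposable summand of $P_\bc$. If $\bc=\bc'\La$, then $P_\bc$ and $P_{\bc'}$ have the same endomorphism algebra by Proposition \ref{basis}. So $P=P'\circ P_\La$, and induction applies. If $\bc$ ends in a letter of colour $i$, then Lemma \ref{proj} gives
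$$[P]\in\sum_{a\geq1}K_0(S(\ga-ai))\cdot K_0(S(ai)).$$
We conclude by induction and Lemma \ref{one}.
\end{proof}

In particular, $\rho$ is multiplicative on all of $\op_\uL\KK^\uL$.

\begin{theorem}\label{half}
The rule $F_{in}\mapsto[P_{(i,n)}]$ defines an isomorphism of twisted $\A$-bialgebras $\Gamma:{}_\A U^-\to\KK$, which preserves the bilinear forms.
\end{theorem}

\begin{proof}
By Lemma \ref{one} and Proposition \ref{relations}, the rule defines a bialgebra map over $\Q(q)$. It preserves the forms by \eqref{form}, so it is injective by Theorem \ref{GK}. It maps ${}_\A U^-$ onto $\KK$ by Proposition \ref{span}.
\end{proof}

From now on we identify $\KK$ with ${}_\A U^-$.

\begin{corollary}\label{nondeg}
For $\La\in P^+$, the form on $\Q(q)\ot_\A\KK^\La$ is nondegenerate.
\end{corollary}

\begin{proof}
Add to $I$ a real index $\infty$, with $d_\infty=1$ and $i\cdot\infty=-d_i\La(h_i)$. Let $\widetilde U^-$ be the resulting algebra. Its defining relations of degree at most one in $F_{\infty1}$ are those of Proposition \ref{relations}. So $F_{\infty1}\mapsto[P_\La]$ gives a surjection from $\widetilde U^-_{\nu+\infty}$ to $\Q(q)\ot_\A K_0(S(\nu,\La))$. By \eqref{form}, it multiplies the form by $1-q^2$. Now apply Theorem \ref{GK} to $\widetilde U^-$.
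\end{proof}

\section{\textbf{Geometric realization of $S$}}

In this section $\kk=\C$, the matrix $A$ comes from a quiver as in Section \ref{setting}, and $\zeta_{ij}(u,v)=(u-v)^{h_{ji}}$. We call this the {\it geometric case}.

For $\ga=(\nu,\uL)$, add one vertex for each term $\La$ of $\uL$, with $\La(h_i)$ arrows from it to $i$. Place the space $\C$ at each new vertex, and keep the group $G=G_\nu$. The definitions of $\widetilde\FF_\bc$, $\LL_\bc$ and $\mathbf P_\ga$ then apply to all words of type $\ga$. Put $\LL=\op_\bc\LL_\bc$. For a projective module $P$, put $\overline P=\HOM(P,S(\ga))^\psi$.

\begin{theorem}\label{geom}
In the geometric case, $S(\ga)\cong\Ext^*_G(\LL,\LL)$ as graded algebras. The self-dual indecomposable projective modules are the $P_b=\Ext^*_G(b,\LL)$ for $b\in\mathbf P_\ga$, and
\begin{equation}\label{almost}
([P_b],[P_{b'}])=\Dim\HOM(P_b,P_{b'})\in\delta_{bb'}+q\N[[q]].
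\end{equation}
The map $\Gamma$ sends the canonical basis onto the set of classes $[P_b]$ of black type.
\end{theorem}

\begin{proof}
The Ext algebra is the convolution algebra $H_*^G(\mathscr Z)$, where $\mathscr Z$ is the disjoint union of the varieties $\widetilde\FF_\bd\times_{\EE}\widetilde\FF_\bc$; see \cite[Section 8.6]{CG} and \cite{VV}. Fillings are the same as coordinate flags. Let $\mathfrak p_C\subset\mathfrak g$ be the stabilizer of $C$, and let $\EE_C$ be the fibre of $\widetilde\FF_\bc$ over $C$.

Over the $G$-orbit of $(D,C)$, the variety $\mathscr Z$ is a vector bundle with fibre $\EE_D\cap\EE_C$. This stratum has equivariant cohomology $\Pol^{W_{D,C}}$. Listing the weights of the diagonal torus gives
\begin{equation}\label{euler}
\frac{\eu(\EE_C/\EE_D\cap\EE_C)}{\eu(\mathfrak p_D/\mathfrak p_D\cap\mathfrak p_C)}=\zeta(D,C).
\end{equation}
The fundamental class of the stratum has Ext degree equal to $\dim\widetilde\FF_\bd+\dim\widetilde\FF_\bc$ minus twice its dimension. By \eqref{euler} and \eqref{degree}, this is $\deg[D,C;1]$. The strata have no odd homology. So $H_*^G(\mathscr Z)$ is free over $Z(\ga)$, and by Proposition \ref{basis} it has the same graded dimension as $S(\ga)$.

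The torus has no zero weight on $\EE_C$, so its fixed points in $\mathscr Z$ are the pairs $(D,C)$. By localization, a class $z$ is determined by its coefficients $z(D,C)$ at the fixed points. Convolution of two composable fixed points multiplies by the Euler class $\eu(\mathfrak g/\mathfrak p_M)\eu(\EE_M)$ at the middle flag $M$. Therefore
$$z\longmapsto\big(\eu(\mathfrak g/\mathfrak p_D)\,z(D,C)\,\eu(\EE_C)\big)_{D,C}$$
is an injective algebra homomorphism. For each generator $[D,C;f]$ of $S(\ga)$, the corresponding stratum is closed. By \eqref{euler}, $f$ times its fundamental class maps to $[D,C;f]$. So the image contains $S(\ga)$, and it equals $S(\ga)$ by the dimension count.

By the decomposition theorem and relative hard Lefschetz, $\LL_\bc=\op b[k]^{\oplus m_{b,k}}$ with $m_{b,k}=m_{b,-k}$. Also $\Ext_G^{<0}(b,b')=0$ and $\dim\Hom(b,b')=\delta_{bb'}$. Hence the $P_b$ are the indecomposable projective modules up to shift, and $[P_\bc]=\sum m_{b,k}q^k[P_b]$.

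The antilinear involution fixing every $[P_b]$ thus fixes every $[P_\bc]$, as does $P\mapsto\overline P$. By Proposition \ref{span} the two involutions agree. This proves self-duality and \eqref{almost}. Finally, for black types, both $\Gamma$ and the linear map $b\mapsto[P_b]$ send $[\LL_\bc]$ to $[P_\bc]$, so they coincide.
\end{proof}

\begin{remark}
Truncating $S(\nu)$ to the words in the letters $(i,1)$ gives the convolution algebra of complete flags. By \cite[Section 3]{KKT2}, this is the KLR algebra $R(\nu)$ of that paper.
\end{remark}

\section{\textbf{Categorification of highest weight modules and tensor products}}

We return to arbitrary $A$, $\kk$ and $\zeta_{ij}$.

\subsection{The algebra $U$}\

\begin{definition}
The algebra $U$ has generators $E_{in},F_{in}$ for $(i,n)\in I^\infty$, and $q^h$ for $h$ in the dual weight lattice. Put $K_i=q^{d_ih_i}$ and $E_{i0}=1$. The $F_{in}$ satisfy \eqref{serre} and \eqref{commute}, and so do the $E_{in}$. The remaining relations are $q^0=1$, $q^hq^{h'}=q^{h+h'}$,
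$$q^hE_{in}q^{-h}=q^{n\alpha_i(h)}E_{in},\qquad q^hF_{in}q^{-h}=q^{-n\alpha_i(h)}F_{in},$$
\begin{equation}\label{EFij}
E_{jm}F_{in}=q^{-mn\,i\cdot j}F_{in}E_{jm}\qquad(i\neq j),
\end{equation}
\begin{equation}\label{EF}
\sum_sq_{(i)}^{-s(m+n-2s)}\ep_{is}K_i^sE_{i,m-s}F_{i,n-s}K_i^s=\sum_sq_{(i)}^{s(m+n)-2mn}\ep_{is}F_{i,n-s}E_{i,m-s},
\end{equation}
where $0\leq s\leq\min\{m,n\}$.
\end{definition}

Let $\phi$ be the anti-involution that fixes $q^h$ and exchanges $E_{in}$ and $F_{in}$. The coproduct is given by $\Delta(q^h)=q^h\ot q^h$ and
$$\Delta(F_{in})=\sum_{r+s=n}q_{(i)}^{-rs}F_{ir}K_i^s\ot F_{is},\qquad\Delta(E_{in})=(\phi\ot\phi)\Delta(F_{in}).$$

\begin{remark}
Extend $\{\ ,\ \}$ to a Hopf pairing by $\{K_i,K_j\}=q^{-i\cdot j}$. Then \eqref{EFij} and \eqref{EF} are the Drinfeld double relations
$$\sum\{a_{(2)},b_{(2)}\}\phi(a_{(1)})b_{(1)}=\sum\{a_{(1)},b_{(1)}\}b_{(2)}\phi(a_{(2)})$$
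for $a=F_{jm}$ and $b=F_{in}$. So $U$ is the quantum Borcherds-Bozec algebra. Its positive generators are often taken to be $\omega(F_{in})$, where $\omega$ is the Chevalley involution; our $\phi$ is the antipode followed by $\omega$. For the indices that occur in \cite{KKT2}, the positive generators of that paper are $q_{(i)}^{-n(n+1)}E_{in}K_i^{-n}$.
\end{remark}

Let $V(\La)$ be the irreducible module with highest weight vector $v_\La$, and put ${}_\A V(\La)={}_\A U^-v_\La$. Its contravariant form is determined by $(v_\La,v_\La)=1$ and $(uv,v')=(v,\phi(u)v')$. Tensor products carry the product form.

\subsection{Cyclotomic quiver Schur algebras}\

\begin{definition}
Let $\ga=(\nu,\uL)$ with $\uL$ nonempty. The algebra $T(\ga)$ is the quotient of $S(\ga)$ by the ideal generated by all $1_\bc$ such that $\bc$ ends in a black letter. We say that $\ga$ has {\it weight} $\sum_k\La_k-\sum_i\nu_i\alpha_i$.
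\end{definition}

\begin{remark}\label{usual}
Suppose $\uL=(\La)$. By Lemma \ref{shuffle}, a map between words ending in $\La$ that factors through $\bc\La\bd$ is a combination of maps that move $\La$ across $\bd$ and back. Hence $T(\nu,\La)$ is the quotient of $S(\nu)$ by the dots $\prod_{b\in B}x_b^{\La(h_i)}$, where $B$ is the last block of a filling and $i$ is its colour. For $\#B=1$ this is the usual cyclotomic relation, placed at the right end.
\end{remark}

\begin{lemma}\label{finite}
The algebra $T(\ga)$ is finite dimensional.
\end{lemma}

\begin{proof}
Suppose not. Since $T(\ga)$ is finite over $Z(\ga)$, it has a nonzero finite dimensional ungraded module $L$ on which $Z(\ga)$ acts through a point other than the origin. A common eigenvector $v\in1_\bc L$ of the dots assigns a multiset of scalars to each black block, and some of these scalars are nonzero. Let $B$ be the last block with a nonzero scalar, and let $i$ be its colour. Choose $\bc$ and $v$ so that the number of labels after $B$ is minimal.

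We may assume that all scalars of $B$ are nonzero. Indeed, suppose that exactly $n<\#B$ of them are nonzero. Split $B$ into $B',B''$ with $\#B''=n$, and put $z=\prod_{b\in B''}x_b$. Splitting, multiplying by $z^N\prod_{B'\times B''}(x_b-x_a)$ and merging gives the dot
$$\sum_{B=B'\sqcup B''}\ \prod_{b\in B''}x_b^N\prod_{(a,b)\in B'\times B''}(x_a-x_b)^{g_i}.$$
For each $N\geq1$, exactly one term is nonzero at the scalars of $v$. So $z$ is not nilpotent on the space generated from the split of $v$ by the dots. Replace $v$ by an eigenvector in this space with $z\neq0$, and replace $B$ by $B''$.

As $L$ is a $T(\ga)$-module, $B$ is followed by another block. That block is red or has only zero scalars. If it is not of colour $i$, then swapping the two blocks twice acts on $v$ by a nonzero scalar, by \eqref{Q}. So the swap of $v$ is nonzero. If it has colour $i$, then the right side of \eqref{sm} is nonzero on $v$, so the merge of $v$ is nonzero. In both cases we obtain an eigenvector that contradicts minimality.
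\end{proof}

Put $\pi M=T(\ga)\ot_{S(\ga)}M$. From now on we use Section \ref{complex} with $J=I$.

\begin{proposition}\label{key}
Let $M$ be a finitely generated $S(\ga)$-module with $e_bM=0$ for all $b>n$. Suppose that a polynomial ring $Z=\kk[z_1,\dots,z_n]$, with generators of positive degree, acts on $M$ by module endomorphisms, and that $M$ is free over $Z$. Then $Y(M)$ is a resolution of $\pi M$.
\end{proposition}

\begin{proof}
By \eqref{terms}, the complex $Y=Y(M)$ lies in degrees $0,\dots,n$. Its homology $H_0$ is the cokernel of $\op_a\Theta_aM\to M$, which is $\pi M$. By \eqref{acyclic}, every $H_k$ is a finitely generated $T(\ga)$-module. It is therefore finite dimensional by Lemma \ref{finite}.

The ring $Z$ acts on $Y$ by functoriality. Each $Y_k$ is an exact functor, so $z_1,\dots,z_n$ is a regular sequence on $Y_k(M)$. Hence these modules are free over $Z$. Define the depth of a $Z$-module $X$ as the least $d$ with $\Ext_Z^d(\kk,X)\neq0$. Free modules have depth at least $n$.

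Suppose that $H_k\neq0$ for some $k\geq1$, and take $k$ maximal. Let $B_k\subset C_k\subset Y_k$ be the boundaries and the cycles. The exact sequence
$$0\to Y_n\to\dots\to Y_{k+1}\to B_k\to0$$
shows that $B_k$ has depth at least $k+1\geq2$. The submodule $C_k$ of $Y_k$ has depth at least $1$. So $H_k=C_k/B_k$ has depth at least $1$. This is impossible for a nonzero finite dimensional graded module.
\end{proof}

\subsection{Functors $\E_{in}$ and $\F_{in}$}\

Prefixing the letter $(i,n)$ gives a nonunital homomorphism $T(\ga)\to T(ni+\ga)$. For all $i\in I$ and $n\geq0$, define
$$\F_{in}M=T(ni+\ga)(1_{(i,n)}\ot1)\ot_{T(\ga)}M,\qquad\E_{in}M=(1_{(i,n)}\ot1)M.$$
Then $\F_{in}M=\pi(P_{(i,n)}\circ M)$, and $\F_{in}$ is left adjoint to $\E_{in}$.

\begin{theorem}\label{exact}
The functors $\E_{in}$ and $\F_{in}$ are exact and preserve finitely generated projective modules.
\end{theorem}

\begin{proof}
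Let $M$ be a finite dimensional $T(\ga)$-module. Suppose that $\bd$ has a black tail of height greater than $n$, and divide $\bd$ so that $\bd'$ has type $ni$. Then $\bd''$ ends in a black letter, so $1_{\bd''}M=0$. By Lemma \ref{shuffle}, $e_b(P_{(i,n)}\circ M)=0$ for $b>n$.

The ring $Z(ni)$ acts freely on $P_{(i,n)}$. Since induction is exact, it also acts freely on $P_{(i,n)}\circ M$. By Proposition \ref{key}, $Y(P_{(i,n)}\circ M)$ resolves $\F_{in}M$. This complex is an exact functor of $M$, so the long exact sequence shows that $\F_{in}$ is exact.

Hence $T(ni+\ga)(1_{(i,n)}\ot1)$ is a projective right $T(\ga)$-module. Applying $\psi$, we see that $\E_{in}$ preserves projective modules. The other two assertions are immediate.
\end{proof}

Set $\VV^\uL=\op_\nu K_0(T(\nu,\uL))$, with the form $([P],[P'])=\Dim P^\psi\ot_{T(\ga)}P'$. The functors induce operators $E_{in}$ and $F_{in}$ on $\VV^\uL$, which are adjoint for this form. We let $q^h$ act through the weight of the type.

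\subsection{Categorification of $V(\La_1)\ot\cdots\ot V(\La_r)$}\

The map $\pi:\KK^\uL\to\VV^\uL$ is surjective and intertwines left multiplication by $F_{in}$ with the operator $F_{in}$. Its kernel is spanned by the classes of $I$-induced modules. By Lemma \ref{proj},
$$\ker\pi=\ker\pr_I=\KK^\uL\cdot\KK_+,\qquad\text{where }\KK_+=\op_{\nu\neq0}K_0(S(\nu)).$$
So there is a section $\jmath$ of $\pi$ with $\jmath\pi=\pr_I$. Proposition \ref{key} applies to any finitely generated projective module, with $Z=Z(\ga)$. It gives
\begin{equation}\label{adj}
(x,\jmath v)=(\pi x,v)\qquad(x\in\KK^\uL,\ v\in\VV^\uL).
\end{equation}

The next lemma is a form of the fundamental theorem on Hopf modules.

\begin{lemma}\label{factor}
Let $\uL=\uL'\uL''$ with $\uL'$ nonempty. The map
$$\Phi=(\pi\ot1)\rho:\KK^\uL\to\VV^{\uL'}\ot_\A\KK^{\uL''}$$
is an isometric isomorphism, with inverse $v\ot y\mapsto\jmath(v)y$. It satisfies $\Phi(F_{in}x)=\Delta(F_{in})\Phi(x)$. If $\uL''$ is nonempty, it induces an isometric isomorphism $\VV^\uL\to\VV^{\uL'}\ot_\A\VV^{\uL''}$.
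\end{lemma}

\begin{proof}
Consider a term $(x_1\ot x_2)(y_1\ot y_2)$ of $\rho(\jmath v)\rho(y)$ that contributes to $\Phi$. Then $x_2$ and $y_1$ have black type. By Lemma \ref{proj}(3), $x_2$ is a scalar. Since $\pi$ kills $\KK^{\uL'}\KK_+$, so is $y_1$. Hence $\Phi(\jmath(v)y)=v\ot y$.

By Proposition \ref{span}, $\KK^\uL$ is spanned by products $xy$ with $x\in\KK^{\uL'}$ and $y\in\KK^{\uL''}$. We have $x-\jmath\pi x\in\KK^{\uL'}\KK_+$. By induction on the height of $x$, the elements $\jmath(v)y$ span $\KK^\uL$. So $\Phi$ is bijective. By \eqref{form} and \eqref{adj},
$$(z,\jmath(v)y)=(\rho z,\jmath v\ot y)=(\Phi z,v\ot y),$$
so $\Phi$ is an isometry. The formula for $F_{in}$ holds because $\rho$ is multiplicative and $K_i$ acts in type $\alpha$ by $q^{-i\cdot\alpha}$.

The inverse of $\Phi$ is right $\KK$-linear, so it passes to the quotients by $\KK_+$. By Lemma \ref{proj}(3), each product $\jmath(v')\jmath(v'')$ lies in the image of $\jmath$. Since $\jmath$ is isometric by \eqref{adj}, so is the induced map.
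\end{proof}

\begin{theorem}\label{main}
Let $\uL=(\La_1,\dots,\La_r)$ with $r\geq1$. The operators $E_{in}$, $F_{in}$ and $q^h$ make $\Q(q)\ot_\A\VV^\uL$ a $U$-module. There is an isometric isomorphism
$$\VV^\uL\xrightarrow{\ \sim\ }{}_\A V(\La_1)\ot_\A\cdots\ot_\A{}_\A V(\La_r)$$
that commutes with these operators. It sends $[\pi P_\bc]$ to $v_\bc$, where
$$v_{(i,n)\bc}=F_{in}v_\bc,\qquad v_{\La\bc}=v_\La\ot v_\bc,$$
and $v_\emptyset=1$ in the trivial module.
\end{theorem}

\begin{proof}
First let $\uL=(\La)$, and work over $\Q(q)$. By Lemma \ref{factor}, $\KK^\La$ is isometric to $\VV^\La\ot\KK$. So the form on $\VV^\La$ is nondegenerate by Corollary \ref{nondeg}. The $F_{in}$ satisfy \eqref{serre} and \eqref{commute}, and hence so do their adjoints $E_{in}$.

To prove \eqref{EF}, we compute $(F_{im}\jmath v,F_{in}\jmath v')$ in two ways. Lemma \ref{factor} gives
$$\Phi(F_{in}\jmath v')=\sum_sq_{(i)}^{-s(n-s)}F_{i,n-s}K_i^sv'\ot F_{is}.$$
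So the pairing equals $(v,Xv')$, where $X$ is the left side of \eqref{EF}.

On the other hand, the adjoint of left multiplication by $F_{im}$ on $\KK^\La$ is $E'_{im}=((F_{im},\cdot)\ot1)\rho$. By \eqref{adj} and Corollary \ref{nondeg}, $E'_{im}\jmath=\jmath E_{im}$. We have
$$(F_{im},F_{is}y)=q_{(i)}^{-s(m-s)}\ep_{is}(F_{i,m-s},y).$$
Together with the multiplicativity of $\rho$, this yields
$$E'_{im}(F_{in}x)=\sum_sq_{(i)}^{-s(n-s)-s(m-s)-2(m-s)(n-s)}\ep_{is}F_{i,n-s}E'_{i,m-s}(x).$$
The exponent equals $s(m+n)-2mn$. So the pairing also equals $(v,X'v')$, where $X'$ is the right side of \eqref{EF}. The same computation for two different colours gives \eqref{EFij}.

Thus $\VV^\La$ is a $U$-module. By Proposition \ref{span}, it is generated over $U^-$ by the highest weight vector $[\pi P_\La]$. A proper submodule is orthogonal to this vector, hence to the whole module, and so it is zero. Therefore the module is $V(\La)$. The integral forms agree by Proposition \ref{span}.

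For general $r$, iterate Lemma \ref{factor}. This gives an isometric isomorphism that commutes with $F_{in}$ and $q^h$. It commutes with $E_{in}$, because on both sides $E_{in}$ is the adjoint of $F_{in}$ for a nondegenerate form. The formula for $v_{\La\bc}$ follows from $\jmath(v_\La)=[P_\La]$.
\end{proof}

\subsection{Canonical bases}\

The duality $P\mapsto\HOM(P,T(\ga))^\psi$ fixes each $\pi P_\bc$. It therefore induces the unique antilinear involution $\Psi$ of the tensor product that fixes all $v_\bc$.

For one factor, canonical bases of $V(\La)$ were constructed by other methods in \cite{Bo2}. Without loops, the following theorem is due to Webster \cite{We2}.

\begin{theorem}\label{canonical}
Assume the geometric case.
\begin{itemize}
\item[(1)] The classes of the self-dual indecomposable projective modules over the algebras $T(\nu,\La)$ are the nonzero vectors $bv_\La$, with $b$ in the canonical basis of $U^-$. They form an $\A$-basis $\mathbf B(\La)$ of ${}_\A V(\La)$.
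\item[(2)] Let $\mathbf B=\mathbf B(\La_1)\ot\cdots\ot\mathbf B(\La_r)$. For each $t\in\mathbf B$ there is a unique $\Psi$-invariant element
$$t^\diamond\in t+\sum_{t'\in\mathbf B}q\Z[q]\,t'.$$
Its coefficients lie in $\N[q]$. The $t^\diamond$ are the classes of the self-dual indecomposable projective modules over the algebras $T(\nu,\uL)$.
\item[(3)] All $E_{in}$ and $F_{in}$ act on the basis $\{t^\diamond\}$ with coefficients in $\N[q,q^{-1}]$.
\end{itemize}
\end{theorem}

\begin{proof}
The self-dual indecomposable projective $T(\ga)$-modules are the nonzero $\pi P_b$, and these are pairwise nonisomorphic. So (1) follows from Theorems \ref{geom} and \ref{main}.

The space $\HOM(\pi P_b,\pi P_{b'})$ is a quotient of $\HOM(P_b,P_{b'})$. By \eqref{almost}, the Gram matrix of the nonzero $[\pi P_b]$ has entries in $\delta_{bb'}+q\N[q]$. By (1), the same holds for $\mathbf B$.

The isomorphism of Theorem \ref{main} is induced by restriction and $\pi$, which preserve projective modules. Hence $[\pi P_b]=\sum_tm_t\,t$ with $m_t\in\N[q,q^{-1}]$. Comparing norms, exactly one $m_t$ lies in $1+q\N[q]$, and the others lie in $q\N[q]$. Different $b$ give different $t$, since their pairing has no constant term. Comparing ranks in each weight, every $t$ occurs.

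The transition matrix is invertible over $\A$ and congruent to the identity modulo $q$. So its determinant is $1$, and the two bases span the same $\Z[q]$-lattice $L$. This lattice has a $\Psi$-invariant basis, so $qL$ contains no nonzero $\Psi$-invariant vector. This gives the uniqueness in (2). Part (3) follows from Theorem \ref{exact}.
\end{proof}

\subsection{Commutation of the functors}\

Let $i\in I^{\leq0}$ and $k,w\geq0$. Let $G$ be a set of $k$ labels of colour $i$. Define $H_i(k,w)$ as the quotient of $Z(ki)$ by the span of the polynomials
\begin{equation}\label{hilb}
\sum_{B\subset G,\ \#B=s}f(x_{G\setminus B})\,f'(x_B)\,\langle G\setminus B,B\rangle\prod_{b\in B}x_b^w,
\end{equation}
where $1\leq s\leq k$ and $f,f'$ are symmetric polynomials. By Remark \ref{usual} and Proposition \ref{basis}, this is the endomorphism algebra of $\pi P_{(i,k)\La}$ for any $\La\in P^+$ with $\La(h_i)=w$. Applying \eqref{EF} with $m=n=k$ to $v_\La$, we obtain
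\begin{equation}\label{recursion}
\sum_{s=0}^kq_{(i)}^{-2s(k-s)}q_i^{2sw}\ep_{is}\Dim H_i(k-s,w)=\ep_{ik}.
\end{equation}

In characteristic zero, \eqref{hilb} is Franzen's presentation of the cohomology of the noncommutative Hilbert scheme; see \cite{Fr} and \cite[Corollary 4.1]{Fr2}. This scheme parametrizes the submodules of codimension $k$ in a free module of rank $w$ over the free algebra on $g_i$ generators. We do not use this identification below.

\begin{theorem}\label{comm}
Let $\ga$ have weight $\lambda$, and put $c=\lambda(h_i)$. On $T(\ga)$-modules there are the following natural isomorphisms.
\begin{itemize}
\item[(1)] If $i\neq j$, then $\E_{jm}\F_{in}\simeq q^{-mn\,i\cdot j}\F_{in}\E_{jm}$.
\item[(2)] Let $i\in I^{\leq0}$, and suppose that $\ga+(n-m)i$ is a type. Then $w=c+(g_i-1)(n-m)$ is nonnegative, and
$$\E_{im}\F_{in}\simeq\op_{k=0}^{\min\{m,n\}}q_{(i)}^{k(m+n)-2mn}\,\F_{i,n-k}\E_{i,m-k}\ot H_i(k,w).$$
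\item[(3)] If $i\in I^+$, then
\begin{align*}
\E_{i1}\F_{i1}&\simeq q_i^{-2}\F_{i1}\E_{i1}\oplus\op_{k=0}^{c-1}q_i^{2k}\,\mathrm{Id}&&(c\geq0),\\
q_i^{-2}\F_{i1}\E_{i1}&\simeq\E_{i1}\F_{i1}\oplus\op_{k=1}^{-c}q_i^{-2k}\,\mathrm{Id}&&(c<0).
\end{align*}
\end{itemize}
\end{theorem}

\begin{proof}
We identify each functor with its finite dimensional bimodule.

\smallskip
{\bf Step 1: dimensions.} We check the three identities on $K_0$. For (1) and (3), they are \eqref{EFij} and the case $m=n=1$ of \eqref{EF}.

In (2), $w$ is the mean of the values at $h_i$ of the source and target weights. Both values are nonnegative, because $i$ is imaginary. The two factors $K_i^s$ in \eqref{EF} together contribute $q_i^{2sw}$. Substitute the claimed formula for each $E_{i,m-s}F_{i,n-s}$ into the left side of \eqref{EF}. The coefficient of $F_{i,n-k}E_{i,m-k}$ becomes $q_{(i)}^{k(m+n)-2mn}$ times the left side of \eqref{recursion}. So the claimed formula solves \eqref{EF}, which determines $E_{im}F_{in}$ recursively.

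Evaluating at $[T(\ga)]$, we see that in each case the two bimodules have the same dimension. It remains to construct a graded surjection between them.

\smallskip
{\bf Step 2: generators.} We allow $i=j$, and we assume $m=n=1$ if $i=j\in I^+$. Let $0\leq k\leq\delta_{ij}\min\{m,n\}$. Take disjoint sets $G,X$ of $k$ and $n-k$ labels of colour $i$, and a further set $X'$ of $m-k$ labels of colour $j$. For $f\in Z(ki)$ put
$$\xi_k(f)=\big[(G\cup X',X),\,(G\cup X,X');\,f(x_G)\big].$$
This lies in the algebra by definition or by Lemma \ref{one}, except when $i=j\in I^+$ and $k=0$. In that case we use its lift $\mathsf{sm}$ instead. We obtain bimodule maps
\begin{equation}\label{maps}
\F_{i,n-k}\E_{j,m-k}\ot Z(ki)\to\E_{jm}\F_{in},\qquad y\ot z\ot f\mapsto(1\ot y)(\xi_k(f)\ot1)(1\ot z).
\end{equation}
By \eqref{degree}, their degrees are the shifts in the statement.

These maps are jointly surjective. Indeed, let $C$ and $D$ fill words that start with $(i,n)$ and $(j,m)$. Put $G=C_1\cap D_1$, and let $R$ be the trace of $C$ on the complement of $C_1\cup D_1$. Set
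$$M=(C_1,D_1\setminus G,R),\qquad M'=(D_1,C_1\setminus G,R).$$
Then $M'$ lies between $C$ and $D$, and $M$ lies between $C$ and $M'$. Each cell of $(D,C)$ other than $G$ is a cell of $(M,C)$ or of $(D,M')$. By Lemma \ref{lift}, every $[D,C;f]$ has a lift that is a sum of products as in \eqref{maps}. So Proposition \ref{basis} gives surjectivity, even before passing to the quotient $T$. This proves (1).

\smallskip
{\bf Step 3: imaginary $i$.} Start from a filling $(G\cup X,X',R)$, and let $1\leq s\leq k$. Perform the following operations, using pure matrices throughout:
\begin{itemize}
\item[(a)] split a block $B$ of size $s$ off the right of the first block, and move it to the right end;
\item[(b)] apply $f'(x_B)$, and apply $\xi_{k-s}(f)$ at the left end;
\item[(c)] move $B$ back, and merge it with the first block.
\end{itemize}
The product vanishes in $T$, since it factors through a word ending in a black letter. It is supported on the orbit of $\xi_k\ot1$, and its entry is
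$$\sum_{B\subset G}f(x_{G\setminus B})f'(x_B)\,\langle B,X'\cup R\rangle\,\langle(G\setminus B)\cup X,X'\rangle\,\langle X\cup R,B\rangle\,\langle(G\setminus B)\cup X',B\rangle.$$
Divide by $\langle G\cup X,X'\rangle$, which is the entry of $\xi_k(1)$. We obtain \eqref{hilb} with $x_b^w$ replaced by
$$\chi(x_b)=\langle b,R\rangle\,\langle R,b\rangle\,\langle X\cup X',b\rangle.$$
The labels in $X'\cup R$ have type $\ga$. So by \eqref{Q}, $\chi$ is a polynomial in $x_b$ with leading coefficient in $\kk^\times$ and degree
$$c-2(g_i-1)(m-k)+(g_i-1)(m+n-2k)=w.$$
Its other coefficients are polynomials in the dots on $X$, $X'$ and $R$. In \eqref{maps}, these can be absorbed into $y$ and $z$.

Consequently, if $r$ is a homogeneous polynomial of the form \eqref{hilb}, the image of $y\ot z\ot r$ is a sum of images of elements $y'\ot z'\ot r'$ with $\deg r'<\deg r$. Choose a graded linear section $H_i(k,w)\to Z(ki)$ for each $k$. By induction on the degree, the restrictions of the maps \eqref{maps} to these sections are still jointly surjective. This proves (2).

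\smallskip
{\bf Step 4: real $i$.} We follow the pattern of the computation in \cite{KK}. By Step 2 there is a surjection
$$\F_{i1}\E_{i1}\oplus T(\ga)[x]\to\E_{i1}\F_{i1},$$
where $x$ is the dot on the first letter. Let $\sigma$ be its first component. Define bimodule maps $\varepsilon_l:\F_{i1}\E_{i1}\to T(\ga)$ by $\varepsilon_l(y\ot z)=yx_1^lz$, where $x_1$ is the dot on the first letter in $T(\ga)$.

Fix a label $a$ of colour $i$, and put $x=x_a$. For $\kappa\in1_\bd S(i+\ga)1_\bc$, let $\kappa^{s,r}$ be the submatrix on the pairs with $a\in D_s\cap C_r$. We delete $a$ from the fillings and expand the entries in powers of $x^{-1}$. We have $(\kappa'\kappa)^{t,r}=\sum_s\kappa'^{\,t,s}\kappa^{s,r}$. For each generator, $\kappa^{s,r}$ is a series of dots times a generator of $S(\ga)$. Hence $\kappa^{s,r}\in S(\ga)((x^{-1}))$ for all $\kappa$.

Let $L_p\in S(i+\ga)$ move the first letter $i$ to the right end, apply the $p$-th power of its dot, and move it back. Letters of colour $i$ are crossed by a merge and a split. By Step 2, we can write
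$$L_p=u_p(x)+\sum(1\ot y)(\mathsf{sm}\ot1)(1\ot z),\qquad u_p\in S(\ga)[x].$$
Let $\theta_p\in\F_{i1}\E_{i1}$ be the image of $\sum y\ot z$. Since $L_p$ vanishes in $T(i+\ga)$, we have $\sigma(\theta_p)+u_p=0$ in $\E_{i1}\F_{i1}$.

We compute $L_p^{1,1}$ in two ways. First, $(\mathsf{sm})^{1,1}=(x_1-x)^{-1}$. Second, consider the middle word in the definition of $L_p$. The terms in which its last block is not $\{a\}$ vanish in $T(\ga)((x^{-1}))$, and the remaining term is $x^p\chi(x)$ with $\chi(x)=\prod_{b\neq a}\zeta_{ab}\zeta_{ba}$. Therefore
$$u_p(x)-\sum_{l\geq0}\varepsilon_l(\theta_p)\,x^{-l-1}=x^p\chi(x)\quad\text{in }T(\ga)((x^{-1})).$$
By \eqref{Q}, the leading term of $\chi$ lies in $\kk^\times x^c$. So for $p+c\geq0$, the image of $u_p$ in $T(\ga)[x]$ has degree $p+c$ and invertible leading coefficient.

If $c\geq0$, it follows that $\F_{i1}\E_{i1}\oplus\op_{k<c}T(\ga)x^k$ surjects onto $\E_{i1}\F_{i1}$. If $c<0$, it follows that $\sigma$ is surjective. In that case $u_p=0$ for $0\leq p<-c$, so these $\theta_p$ lie in $\ker\sigma$. Moreover, $\varepsilon_l(\theta_p)$ is zero for $l+p<-c-1$ and is a nonzero scalar for $l+p=-c-1$. Hence $(\sigma,\varepsilon_0,\dots,\varepsilon_{-c-1})$ is surjective. This proves (3).
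\end{proof}

\begin{example}
Take one vertex with two loops, $d_i=1$ and $\La(h_i)=1$. By \eqref{recursion}, the algebras $H_i(k,1)$ for $k=1,2,3$ have graded dimensions
$$1,\qquad1+q^2,\qquad1+q^2+2q^4+q^6.$$
The last polynomial is not palindromic, so $H_i(3,1)$ is not a Frobenius algebra. It is an idempotent truncation of $T(3i,\La)$. Thus $T(3i,\La)$ is not a symmetric algebra, in contrast with the cyclotomic KLR algebras of Kac-Moody type.
\end{example}

\end{document}
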